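\documentclass[a4paper,12pt,oneside]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cci}{C_{c}^{\infty}}
\newcommand{\ssubset}{\subset\joinrel\subset}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Ball packings and holomorphic functions]{Ball packings and holomorphic functions in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arendt, Bernhard and Kreuter proved that a function with values in a Banach space is holomorphic (harmonic) as soon as its norm has a locally integrable majorant and its compositions with a separating set of functionals are holomorphic (harmonic). We give an elementary proof for arbitrary Banach spaces. By filling the difference of two balls with small disjoint balls, we write an increment of the function as an absolutely convergent weighted sum of its values. Continuity then follows from the triangle inequality. The Krein--\v{S}mulyan theorem, Dunford's theorem and vector-valued measurability are not needed.
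\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Banach space, let $\Omega\subset\R^d$ be open and consider a function $f:\Omega\rightarrow X$. As usual, $f$ is \emph{harmonic} if it is of class $C^2$ and $\Delta f=0$. When we speak of holomorphy, it is understood that $X$ is complex and $\Omega\subset\C=\R^2$, and \emph{holomorphic} means complex differentiable. A set $W\subset X'$ is \emph{separating} if $0$ is the only vector annihilated by all of its elements. Following \cite{ABK}, we call $f$ \emph{very weakly holomorphic (harmonic)} if the functionals $x'$ for which $\langle f,x'\rangle$ is holomorphic (harmonic) form a separating set. We call $f$ \emph{locally $L^1$-bounded} if $\|f\|\leq g$ almost everywhere for some $g\in L^1_\textnormal{loc}(\Omega,\R)$. Neither $f$ nor $\|f\|$ is assumed to be measurable.\\

Grosse-Erdmann \cite{GE92} discovered that locally bounded, very weakly holomorphic functions are holomorphic, and he gave a second proof in \cite{GE04}; for these two works we rely on the accounts in \cite{ABK,HH}. Arendt and Nikolski \cite{AN} deduced the result from the Krein--\v{S}mulyan theorem, and Arendt \cite{Arendt} carried their method over to harmonic functions. Arendt, Bernhard and Kreuter then replaced the local bound by an integrable majorant. The purpose of this note is to give a simpler proof of their theorem.

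\begin{theorem}[{\cite[Theorem 1.1]{ABK}}]\label{main}
For a function $f:\Omega\rightarrow X$ with values in an arbitrary Banach space, the following are equivalent:
\begin{enumerate}
\item[(i)] $f$ is holomorphic (harmonic);
\item[(ii)] $f$ is very weakly holomorphic (harmonic) and locally $L^1$-bounded.
\end{enumerate}
\end{theorem}

The difficulty is that a separating set $W$ need not be norming, so that estimates for the functions $\langle f,x'\rangle$, $x'\in W$, do not give estimates for $f$. In \cite[Section 3]{ABK} this is overcome by passing from $W$ to all of $X'$. That argument combines the weak-$\ast$ density of the span of $W$, a convergence theorem for dominated nets of holomorphic (harmonic) functions, the Krein--\v{S}mulyan theorem, and Dunford's theorem on weak holomorphy or its harmonic analogue. The shorter argument in \cite[Section 2]{ABK} is restricted to separable spaces, and it too invokes the Krein--\v{S}mulyan theorem, in order to show that $f$ is measurable.

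We use $W$ only to verify \emph{identities} between vectors, and make all estimates in $X$ itself. The proof of (ii)$\Rightarrow$(i) then needs just the scalar mean value property, elementary integration, and the convergence of absolutely convergent series in $X$. It involves no weak topology, and neither the Hahn--Banach theorem nor the uniform boundedness principle.\\

Two classical ideas enter. The first, which goes back to Wolff \cite{Wolff}, is to exhaust an open set by disjoint balls, so that the mean value property turns an integral into a series of point values; see also \cite{Steinerberger}. The second is Nelson's proof of Liouville's theorem \cite{Nelson}, which compares the means over two balls of equal radius. A connection between series of point evaluations and weak criteria for holomorphy is known: in \cite{BFJ} and \cite{Kruse}, representations of Wolff type are derived from extension theorems for vector-valued functions. Here we go in the opposite direction, starting from a directly constructed series whose points are adapted to the majorant $g$. Section~\ref{packing} contains the construction, and Section~\ref{regularity} the proof of Theorem~\ref{main}.

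\section{Harmonic and Holomorphic Functions -- Integration by Ball Packings}\label{packing}

We write $|A|$ for the Lebesgue measure of $A$ and $B(\xi,r)$ for an open ball. The notation $U\ssubset\Omega$ means that $\overline U$ is a compact subset of $\Omega$. The one fact we quote about a real- or complex-valued harmonic function $h$ on $\Omega$ is the mean value property \cite[Sections 2.2.2 and 2.2.3]{Evans}: if $B(\xi,r)\ssubset\Omega$, then
\begin{align}\label{mean}
\int_{B(\xi,r)}h=|B(\xi,r)|\,h(\xi)\qquad\textnormal{and}\qquad(\rho\ast h)(\xi)=h(\xi)
\end{align}
for every radial $\rho\in\Cci(B(0,r),\R)$ with $\int\rho=1$.

The following lemma provides a substitute for the integral of $f$ over an open set.

\begin{lemma}\label{integral}
Let $f:\Omega\rightarrow X$ and $g\in L^1_\textnormal{loc}(\Omega,\R)$ satisfy $\|f\|\leq g$ almost everywhere. For every open set $U\ssubset\Omega$ there is a vector $x_U\in X$ such that
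\begin{align*}
\|x_U\|\leq2^d\int_Ug\qquad\textnormal{and}\qquad\langle x_U,x'\rangle=\int_U\langle f,x'\rangle
\end{align*}
for all $x'\in X'$ for which $\langle f,x'\rangle$ is harmonic.
\end{lemma}

\begin{proof}
Call an open ball $B\subset U$ with centre $c$ \emph{good} if
\begin{align*}
|B|\,\|f(c)\|\leq2^d\int_Bg.
\end{align*}
Every open cube $Q\subset U$ contains a good ball of measure $\theta|Q|$, where $\theta:=3^{-d}|B(0,1)|$. Indeed, let $Q$ have centre $a$ and side length $6s$. On a subset of $B(a,s)$ of positive measure, $g$ does not exceed its mean over $B(a,s)$. Hence there is a point $c\in B(a,s)$ with $|B(a,s)|\,\|f(c)\|\leq\int_{B(a,s)}g$. Since $B(a,s)\subset B(c,2s)\subset Q$, the ball $B(c,2s)$ is as required.

Choose finitely many disjoint open cubes in $U$ of total measure at least $|U|/2$, and such a ball in each of them. Removing the closures of these balls from $U$ leaves an open set of measure at most $(1-\theta/2)|U|$. Repeat the procedure in this set, and so on. We obtain countably many disjoint good balls $B_k\subset U$, with centres $c_k$, which cover $U$ up to a null set. Put
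\begin{align*}
x_U:=\sum_k|B_k|\,f(c_k).
\end{align*}
As the balls are good and disjoint, the series converges absolutely and $\|x_U\|\leq2^d\int_Ug$. If $h=\langle f,x'\rangle$ is harmonic, then $h$ is integrable on $U$, and \eqref{mean} gives
\[
\langle x_U,x'\rangle=\sum_k|B_k|\,h(c_k)=\sum_k\int_{B_k}h=\int_Uh.\qedhere
\]
\end{proof}

In the locally bounded case of \cite{GE92,AN,Arendt} the choice of centres is unnecessary: one may take $g$ constant on $U$, and then every ball is good.

\section{Harmonic and Holomorphic Functions -- Continuity and Smoothness}\label{regularity}

We now apply Lemma \ref{integral} to the two halves of the symmetric difference of two balls. Once continuity is known, the proof ends with the usual mollification, as in \cite[Section 2]{ABK}.

\begin{proof}[Proof of Theorem \ref{main}]
If (i) holds, then $f$ is continuous, and (ii) holds with the majorant $g=\|f\|$ and the separating set $X'$.

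Assume (ii), with majorant $g$ and separating set $W$. Scalar holomorphic functions are harmonic, so in both cases $\langle f,x'\rangle$ is harmonic for all $x'\in W$. Fix $\xi\in\Omega$ and $r>0$ with $B(\xi,2r)\ssubset\Omega$.\\

(a) \emph{Continuity.} Let $0<\delta:=|\xi-\eta|<r$ and consider the disjoint open sets
\begin{align*}
U:=B(\xi,r)\setminus\overline{B(\eta,r)},\qquad V:=B(\eta,r)\setminus\overline{B(\xi,r)}.
\end{align*}
For $x'\in W$ and $h=\langle f,x'\rangle$, formula \eqref{mean} and Lemma \ref{integral} yield
\begin{align*}
|B(0,r)|\,\bigl(h(\xi)-h(\eta)\bigr)=\int_Uh-\int_Vh=\langle x_U-x_V,x'\rangle.
\end{align*}
Because $W$ is separating, this means that
\begin{align*}
|B(0,r)|\,\bigl(f(\xi)-f(\eta)\bigr)=x_U-x_V.
\end{align*}
Both $U$ and $V$ lie in the shell $S_\delta:=\{\zeta:r-\delta<|\zeta-\xi|<r+\delta\}$. Therefore
\begin{align*}
\|f(\xi)-f(\eta)\|\leq\frac{2^d}{|B(0,r)|}\int_{S_\delta}g,
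\end{align*}
and the right-hand side tends to $0$ as $\delta\rightarrow0$ by dominated convergence. As $\xi$ was arbitrary, $f$ is continuous on $\Omega$.\\

(b) \emph{Smoothness.} Take $\rho$ as in \eqref{mean}. By (a), the convolution $\rho\ast f$ exists on $B(\xi,r)$ as a Riemann integral, and differentiation under the integral sign shows that it is of class $C^\infty$. On $B(\xi,r)$ we have
\begin{align*}
\langle\rho\ast f,x'\rangle=\rho\ast\langle f,x'\rangle=\langle f,x'\rangle\qquad(x'\in W),
\end{align*}
so $f=\rho\ast f$ there. Thus $f\in C^\infty(\Omega,X)$. Now every $x'\in W$ annihilates $\Delta f$, whence $\Delta f=0$. In the holomorphic case every $x'\in W$ also annihilates $D_2f-iD_1f$, by the scalar Cauchy--Riemann equations. Hence $D_2f=iD_1f$. The real derivative of $f$ is therefore complex linear, and $f$ is holomorphic.
\end{proof}

In part (a), completeness of $X$ is used only to sum the series for $x_U$ and $x_V$, and it cannot be dispensed with. To see this, let $\Omega$ be the unit disc and let $X$ be the space of finitely supported functions $x:\Omega\rightarrow\C$ with the $\ell^1$-norm. The functionals $x\mapsto\sum_zx(z)p(z)$, where $p$ is a complex polynomial, form a separating set by Lagrange interpolation. Composing them with the bounded function $f(z):=\mathbf{1}_{\{z\}}$ gives back the polynomials $p$, yet $\|f(z)-f(w)\|=2$ whenever $z\neq w$.

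\begin{thebibliography}{99}

\bibitem{Arendt}
W.~Arendt.
Vector-valued holomorphic and harmonic functions.
\emph{Concr. Oper.}, 3(1):68--76, 2016.

\bibitem{ABK}
W.~Arendt, M.~Bernhard, and M.~Kreuter.
Elliptic problems and holomorphic functions in Banach spaces.
\emph{Illinois J. Math.}, 64(3):331--347, 2020. Numbering as in arXiv:1904.03088.

\bibitem{AN}
W.~Arendt and N.~Nikolski.
Vector-valued holomorphic functions revisited.
\emph{Math. Z.}, 234(4):777--805, 2000.

\bibitem{BFJ}
J.~Bonet, L.~Frerick, and E.~Jord\'a.
Extension of vector-valued holomorphic and harmonic functions.
\emph{Studia Math.}, 183(3):225--248, 2007.

\bibitem{Evans}
L.~C. Evans.
\emph{Partial Differential Equations}.
Graduate Studies in Mathematics 19. American Mathematical Society, Providence, RI, 1998.

\bibitem{GE92}
K.-G. Grosse-Erdmann.
\emph{The Borel--Okada Theorem Revisited}.
Habilitationsschrift, FernUniversit\"at Hagen, 1992.

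\bibitem{GE04}
K.-G. Grosse-Erdmann.
A weak criterion for vector-valued holomorphy.
\emph{Math. Proc. Cambridge Philos. Soc.}, 136(2):399--411, 2004.

\bibitem{HH}
B.~H. Haak and M.~Haase.
Vector-valued holomorphic functions and abstract Fubini-type theorems.
arXiv:2403.11712, 2024.

\bibitem{Kruse}
K.~Kruse.
Extension of vector-valued functions and weak-strong principles for differentiable functions of finite order.
arXiv:1910.01952, 2019.

\bibitem{Nelson}
E.~Nelson.
A proof of Liouville's theorem.
\emph{Proc. Amer. Math. Soc.}, 12:995, 1961.

\bibitem{Steinerberger}
S.~Steinerberger.
A remark on disk packings and numerical integration of harmonic functions.
arXiv:1403.8002, 2014.

\bibitem{Wolff}
J.~Wolff.
Sur les s\'eries $\sum A_k/(z-\alpha_k)$.
\emph{C. R. Acad. Sci. Paris}, 173:1057--1058, 1327--1328, 1921.

\end{thebibliography}

\end{document}
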